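\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F_2}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\hf}{{\ast}}
\newcommand{\ev}{{\#}}
\newcommand{\lc}{\mathsf{lc}}
\newcommand{\itn}{\mathrm{it}}
\newcommand{\Dim}{\mathsf{Dim}}
\newcommand{\DTL}{\mathbf{DTL}}

\begin{document}

\title{Dynamic Topological Logic Determines the Dimension\\ of Compact Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic topological logic ($\DTL$) is a propositional modal logic for a topological space together with a continuous self-map. It is natural to ask how the logic of a space depends on its dimension. Fern\'andez-Duque showed that large fragments of $\DTL$ are already complete for the plane, so that they do not distinguish between the spaces $\R^n$ with $n\geq 2$.

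We prove that the opposite happens on compact spaces when global truth is taken into account. For each $n\geq1$ we give a formula of $\DTL$ with the universal modality which is satisfiable on a compact polyhedron if and only if its dimension exceeds $n$. Valuations are arbitrary. Thus the logic of a compact polyhedron, and in particular of a compact smooth manifold, determines its dimension, and the logics of the cubes $[0,1]^n$ form a strictly decreasing chain. The same formulas work for homeomorphisms, for measure-preserving homeomorphisms and for diffeomorphisms. The proof forces a hierarchy of periodic islands with small rotation numbers and shows that each level of the hierarchy produces a homology class of one degree higher. We also show that for continuously differentiable maps the $\hf$-free logics of the spaces $\R^n$ are pairwise distinct.
\end{abstract}

\section{Introduction}

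If $\Box$ is read as topological interior, the modal logic ${\bf S4}$ is complete for every separable metric space without isolated points \cite{mt}. It therefore says nothing about dimension, and neither do its usual extensions. With the universal modality, all connected spaces of this kind still have the same logic \cite{sheh}. With the derivative and difference modalities, all $\R^n$ with $n\geq2$ have the same logic \cite{ks}. Dimension does become visible if variables may denote only polyhedral sets \cite{bmmp}, a semantics that has recently been combined with dynamics \cite{dpl}. In this paper variables denote arbitrary sets.

Dynamic topological logic \cite{adn,km} adds the temporal operators $\nx$ (`next') and $\hf$ (`henceforth') to ${\bf S4}$. A {\em model} is a triple $\langle X,f,V\rangle$, where $f:X\to X$ is continuous and $V$ assigns a subset of $X$ to each variable. Boolean connectives have their usual meaning, and
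$$V(\Box\varphi)=V(\varphi)^\circ,\qquad V(\nx\varphi)=f^{-1}V(\varphi),\qquad V(\hf\varphi)=\bigcap_{t\geq0}f^{-t}V(\varphi).$$
We write $x\models\varphi$ for $x\in V(\varphi)$, and abbreviate $\Diamond=\neg\Box\neg$ and $\ev=\neg\hf\neg$ (`eventually'). As in \cite{itl}, we also allow the universal modality: $\forall\varphi$ holds at a point if $V(\varphi)=X$. A formula is {\em satisfiable on $X$} if it holds at some point of some model based on $X$. We denote by $\DTL^\forall(X)$ the set of formulas whose negation is not satisfiable on $X$.

The full logic is undecidable \cite{kkwz1}, and over homeomorphisms it is not even recursively enumerable \cite{kkwz2}. Its dependence on dimension was first studied for the $\hf$-free fragment. This fragment is incomplete for the real line \cite{km}, but Slavnov \cite{slav} proved that it is complete for the class of all the spaces $\R^n$. Fern\'andez-Duque \cite{fd} then showed that every $\forall$-free formula satisfiable in a locally finite Kripke frame is satisfiable on $\R^2$. For this fragment, and for some larger ones, nothing changes after dimension two.

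Our main result, Theorem \ref{main}, is that on compact spaces the logic detects every dimension. We construct formulas $\Dim_n$, $n\geq1$, such that for every compact polyhedron $X$,
$$\Dim_n\text{ is satisfiable on }X\iff\dim X>n.$$
The formula $\Dim_n$ has the form $\forall\chi\wedge\mu$, with $\chi$ and $\mu$ free of $\forall$. So the result can also be stated in the original language of $\DTL$: the global consequence relation of $X$ determines $\dim X$. To our knowledge, no propositional modal language with topological semantics and arbitrary valuations was previously known to separate all the cubes $[0,1]^n$.

The idea is as follows. The formula describes a region with $n$ circle-valued coordinates. It requires this region to contain periodic open sets, or {\em islands}, which turn around the last circle once per period and have arbitrarily large periods. Each island must contain islands that do the same for the previous circle, and so on. Suppose that an island carries a $(j-1)$-cycle, and lift the cycle to the cover that unwraps the $j$th circle. The dynamics moves it along this cover very slowly. By compactness there is a lower bound on the speed at which a non-torsion class can move, so some iterate of the cycle is homologous to one of its own translates. The homology closes up to a $j$-cycle in a finite cover. After $n$ steps we have an $n$-cycle, and the formula asks for infinitely many disjoint ones.

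Two of the ingredients come from elsewhere. The use of local connectedness to control whole itineraries (Lemma \ref{lc}) is taken from the last section of \cite{fd}. The homology of infinite cyclic covers goes back to Milnor \cite{milnor}, and the connection between torsion and classes that can be moved to infinity was used in dynamics by Farber \cite{farber}.

In Section 2 we define $\Dim_n$. Section 3 shows that its models contain islands, and Section 4 uses them to bound the dimension from below. In Section 5 we construct the twist maps from which a model is built, and Section 6 builds the model and proves the main theorem. Section 7 contains a short complementary result on differentiable maps of $\R^n$. Appendix A lists the standard facts that we use.

\section{The formula $\Dim_n$}

Fix $n\geq1$. We use variables $a_j$ and $e_{j,i}$ for $1\leq j\leq n+1$ and $i\in\Z/3$, and variables $u_j,v_j$ for $1\leq j\leq n$. Put
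$$\lc(\varphi)=\Box\varphi\vee\Box\neg\varphi,\qquad r_{j,i}=\ev e_{j,i},\qquad r_j=\bigvee_i r_{j,i},\qquad b_j=a_j\wedge e_{j,0}.$$
Let $c_{j,0},c_{j,1},c_{j,2},c_{j,3}$ be the formulas
$$u_j\wedge v_j,\qquad u_j\wedge\neg v_j,\qquad\neg u_j\wedge\neg v_j,\qquad\neg u_j\wedge v_j,$$
with the second index read modulo $4$.

Informally, the $c_{j,i}$ are the four quadrants of the $j$th circle, and $a_j$ is a clock that ticks whenever a turn is completed. The clock $a_{n+1}$ has no circle attached to it. The variables $e_{j,i}$ carry a signal across a row of overlapping cells, one cell per step. The signal leaves the first cell at one tick and reaches the last cell just before the next. This will force the clock to be periodic.

\begin{definition}[the formula $\Dim_n$]
Let $\chi_n$ be the conjunction of the following formulas, taken over all values of $i$. For $1\leq j\leq n+1$:
\begin{description}
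\item[(clk1)] $r_{j,i}\to\Box\hf\bigl(\lc(a_j)\wedge\lc(e_{j,i})\bigr)$;
\item[(clk2)] $r_{j,i}\wedge r_{j,i+1}\to\hf(e_{j,i}\leftrightarrow\nx e_{j,i+1})\wedge\neg(a_j\wedge e_{j,i+1})$;
\item[(clk3)] $e_{j,i}\wedge\nx a_j\to\hf(e_{j,i}\leftrightarrow\nx a_j)$;
\item[(clk4)] $\Diamond(e_{j,i}\wedge\nx\neg a_j)\wedge\hf\ev\Diamond a_j\to r_j$;
\item[(clk5)] $b_j\to\hf(a_j\leftrightarrow e_{j,0})\wedge\hf\ev a_j$.
\end{description}
For $1\leq j\leq n$:
\begin{description}
\item[(nest)] $a_j\to b_{j+1}$;
\item[(crd1)] $r_{n+1}\to\lc(u_j)\vee\lc(v_j)$;
\item[(crd2)] $r_{n+1}\wedge c_{j,i}\to\nx(c_{j,i}\vee c_{j,i+1})$;
\item[(crd3)] $r_{n+1}\to(a_j\leftrightarrow c_{j,3}\wedge\nx c_{j,0})$.
\end{description}
Define recursively
$$\lambda_1=b_1,\qquad\mu_j=\Diamond\lambda_j\wedge\nx\hf\Box\neg a_j,\qquad\lambda_{j+1}=b_{j+1}\wedge\mu_j,$$
and set
$$\Dim_n=\forall\chi_n\wedge\mu_{n+1}.$$
\end{definition}

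\section{Clocks and islands}

In this section and the next, $X$ is a compact polyhedron and $\langle X,f,V\rangle$ is a model in which $\Dim_n$ holds at some point. We assume nothing about $f$ except continuity.

The {\em itinerary} $\itn(\varphi,x)\in\{0,1\}^\N$ has a $1$ in position $t$ exactly when $f^t(x)\models\varphi$.

\begin{lemma}\label{lc}
If $x\models r_{j,i}$, then $\itn(a_j,\cdot)$ and $\itn(e_{j,i},\cdot)$ are constant on a neighborhood of $x$.
\end{lemma}
\begin{proof}
Let $\varphi$ be $a_j$ or $e_{j,i}$. By {\bf(clk1)}, $x$ has a connected neighborhood $U$ on which $\hf\lc(\varphi)$ holds. For each $t$, the disjoint open sets $f^{-t}V(\Box\varphi)$ and $f^{-t}V(\Box\neg\varphi)$ cover $U$, so one of them contains $U$.
\end{proof}

Let $N=V(\hf r_{n+1})$. This is the set of points whose orbit visits some $V(e_{n+1,i})$ infinitely often. Hence $f(N)\subset N$, and $N$ is open by Lemma \ref{lc}.

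Call $\alpha\in\{0,1\}^\N$ {\em admissible} if $\alpha(0)=1$ and $\alpha$ has infinitely many ones. Its {\em gap} is the least $k>0$ with $\alpha(k)=1$. Write $\pi_k$ for the periodic sequence $(10^{k-1})^\infty$. For fixed $j$, admissible $\alpha$ and $m\geq0$, define the {\em cell}
$$S_m(\alpha)=\{x:\itn(a_j,x)=\alpha\text{ and }\itn(e_{j,m},x)=0^m\alpha\},$$
where the index of $e_{j,m}$ is read modulo $3$. Put $S_{-1}(\alpha)=\emptyset$. Cells are open by Lemma \ref{lc}. By {\bf(clk5)}, $V(b_j)$ is the disjoint union of the sets $S_0(\alpha)$, so each of these is relatively closed in $V(b_j)$.

\begin{lemma}\label{cells}
If $\alpha$ has gap $k$ and $0\leq m\leq k-2$, then
$$\overline{S_m(\alpha)}\subset S_{m-1}(\alpha)\cup S_m(\alpha)\cup S_{m+1}(\alpha).$$
\end{lemma}
\begin{proof}
We omit $j$ and $\alpha$ from the notation. Let $x\in\overline{S_m}$. Since $\alpha(m+1)=0$, the formula $e_m\wedge\nx\neg a$ holds on $f^m(S_m)$. So $f^m(x)\models\Diamond(e_m\wedge\nx\neg a)$. Likewise $f^t(x)\models\Diamond a$ for the infinitely many $t$ with $\alpha(t)=1$. Applying {\bf(clk4)} at $f^m(x)$, we find that $x\models r_i$ for some $i$. By Lemma \ref{lc} there is $y\in S_m$ with the same $a$-itinerary and the same $e_i$-itinerary as $x$. In particular, $y\models a\wedge r_m\wedge r_i$.

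If $i\equiv m$, then $x\in S_m$. If $i\equiv m+1$, then {\bf(clk2)} at $y$ gives $\itn(e_i,y)=0^{m+1}\alpha$, so $x\in S_{m+1}$. If $i\equiv m-1$, then {\bf(clk2)} gives $y\models\neg e_m$, so $m\geq1$. It also gives $\itn(e_i,y)=0^{m-1}\alpha$, so $x\in S_{m-1}$.
\end{proof}

\begin{lemma}\label{periodic}
For all sufficiently large $k$, if $\alpha$ has gap $k$ and $S_0(\alpha)\neq\emptyset$, then $\alpha=\pi_k$.
\end{lemma}
\begin{proof}
Let $k\geq2$. If there is a point $y\in S_{k-1}(\alpha)$, then $f^{k-1}(y)\models e_{j,k-1}\wedge\nx a_j$. By {\bf(clk3)}, $\alpha(t)=\alpha(t+k)$ for all $t$, and so $\alpha=\pi_k$.

Otherwise, Lemma \ref{cells} shows that the nonempty open set $S_0(\alpha)\cup\dots\cup S_{k-2}(\alpha)$ is closed. These sets are disjoint for distinct $\alpha$, and $X$ has finitely many components. Hence this case occurs for only finitely many $\alpha$.
\end{proof}

\begin{definition}[island]
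Let $1\leq j\leq n+1$. A {\em $j$-island of period $k$} is a triple $(Z,Z',Z'')$ of open subsets of $N$ such that:
\begin{description}
\item[(isl1)] $\overline Z\subset Z'$, $\overline{Z'}\subset Z''$, and $f^k$ maps each of the three sets into itself;
\item[(isl2)] $\itn(a_j,x)=\pi_k$ for all $x\in Z''$;
\item[(isl3)] $Z$ is a relatively closed subset of $V(b_j)$ and contains a point satisfying $\lambda_j$.
\end{description}
We call $Z$ the {\em core} of the island and $Z''$ its {\em outer set}.
\end{definition}

\begin{lemma}\label{islands}
There are $(n+1)$-islands of arbitrarily large period. If $1\leq j\leq n$, then the core of any $(j+1)$-island of period $p$ contains the outer sets of $j$-islands whose periods are arbitrarily large multiples of $p$.
\end{lemma}
\begin{proof}
For the first claim put $j=n+1$ and $Y=X$. For the second let $Y$ be the given core. In both cases $Y$ is open and contains a point $x\models\mu_j$.

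For every $M$, the points of $Y$ at which $a_j$ fails at times $1,\dots,M$ form a neighborhood of $x$. This neighborhood contains a point $y\models\lambda_j$. Since $y\models b_j$, we have $y\in S_0(\alpha)$ for some $\alpha$ with gap $k>M$. For large $M$, Lemma \ref{periodic} gives $\alpha=\pi_k$, and $k\geq3$. Write $S_m=S_m(\pi_k)$. We claim that
$$\bigl(Y\cap S_0,\ Y\cap(S_0\cup S_1),\ Y\cap(S_0\cup S_1\cup S_2)\bigr)$$
is a $j$-island of period $k$.

For $m<k$ the sequence $0^m\pi_k$ has period $k$, so $f^k(S_m)\subset S_m$. If $j=n+1$, the cells lie in $N$, and the claim follows from Lemma \ref{cells}.

If $j\leq n$, then $Y\subset N$, and by {\bf(nest)} all cells lie in $V(a_j)\subset V(b_{j+1})$. As $Y$ is relatively closed in $V(b_{j+1})$, the inclusions of Lemma \ref{cells} are preserved by intersecting with $Y$. For the same reason $Y\cap S_0$ is relatively closed in $V(b_j)$. Finally, $f^k(y)\models a_j$, so $f^k(y)\models a_{j+1}$. Since $\itn(a_{j+1},y)=\pi_p$, it follows that $p$ divides $k$, and hence $f^k(Y)\subset Y$.
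\end{proof}

Next we turn the quadrants into coordinates. Let $\T=\R/\Z$.

\begin{lemma}\label{coords}
For $1\leq j\leq n$ there are continuous maps $\omega_j:N\to\T$ and $\Delta_j:N\to\R$ such that $\omega_j\circ f=\omega_j+\Delta_j\bmod\Z$, with the following property. On the outer set $U$ of any $j$-island of period $k$, the map $\omega_j$ has a continuous lift $w:U\to[\frac34,1]$, and
\begin{equation}\label{turn}
w(x)+\sum_{t<k}\Delta_j(f^t(x))=w(f^k(x))+1.
\end{equation}
\end{lemma}
\begin{proof}
Let $C_i=N\cap V(c_{j,i})$, and take closures in $N$. By {\bf(crd1)}, $\overline{C_i}\cap\overline{C_{i+2}}=\emptyset$. So Urysohn's lemma gives continuous maps $\eta_i:\overline{C_i}\to[0,1]$ equal to $0$ on $\overline{C_i}\cap\overline{C_{i-1}}$ and to $1$ on $\overline{C_i}\cap\overline{C_{i+1}}$. The maps $(i+\eta_i)/4\bmod\Z$ agree on overlaps and define $\omega_j$.

If $x\in C_i$, then by {\bf(crd2)} we have $f(x)\in C_{i+\epsilon}$ with $\epsilon=\epsilon(x)\in\{0,1\}$. Put
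$$\Delta_j(x)=\tfrac14\bigl(\epsilon+\eta_{i+\epsilon}(f(x))-\eta_i(x)\bigr).$$
This is the unique representative of $\omega_j(f(x))-\omega_j(x)$ in $[-\frac14,\frac12]$, so it depends continuously on $x$.

Let $x\in U$. By {\bf(crd3)} and {\bf(isl2)}, both $x$ and $f^k(x)$ lie in $C_3$, and exactly one of the first $k$ steps of the orbit goes from $C_3$ to $C_0$. Thus $\sum_{t<k}\epsilon(f^t(x))=4$. With $w=(3+\eta_3)/4$, the sum in \eqref{turn} telescopes as required.
\end{proof}

\section{Islands and homology}

Homology is singular homology with coefficients in $\F$. For $U\subset N$, $0\leq j\leq n$ and a subgroup $\Gamma\subset\Z^j$, define
$$U[\Gamma]=\bigl\{(x,\xi)\in U\times(\R^j/\Gamma):\xi\equiv(\omega_1(x),\dots,\omega_j(x))\bmod\Z^j\bigr\}.$$
This is a covering space of $U$. We also write $\xi$ for its projection to $\R^j/\Gamma$. Let $\tau_1,\dots,\tau_j$ be the deck transformations which add the standard basis vectors to $\xi$. They commute with the map
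$$\tilde f(x,\xi)=\bigl(f(x),\ \xi+(\Delta_1(x),\dots,\Delta_j(x))\bigr)$$
of $N[\Gamma]$. Straight-line homotopies show that $\xi\circ\tilde f$ and $\xi\circ\tau_i$ are homotopic to $\xi$.

\begin{definition}[essential set]
A set $U\subset N$ is {\em $j$-essential} if there is a subgroup $\Gamma\subset\Z^j$ of finite index such that
$$\xi_*:H_j(U[\Gamma])\to H_j(\R^j/\Gamma)$$
is nonzero.
\end{definition}

Thus $0$-essential means nonempty. The following lemma is the algebraic form of the statement that a class which moves slowly enough is torsion. Let
$$R=\F[\tau_1^{\pm1},\dots,\tau_j^{\pm1}],\qquad j\geq1.$$

\begin{lemma}\label{algebra}
Let $\mathcal A$ be a quotient of the polynomial ring $R[\zeta]$, and let $1\leq\nu<\kappa$. Suppose that, in $\mathcal A$, the elements $\tau_1,\dots,\tau_{j-1}$ and $\tau_j^{-1}\zeta^\kappa$ are units of finite order, and that
$$\zeta^\nu=\sum_{m<\nu}\rho_m\zeta^m$$
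for some $\rho_m\in R$. Then $\tau_j$ has finite order in $\mathcal A$.
\end{lemma}
\begin{proof}
Put $u=\tau_j^{-1}\zeta^\kappa$. The subring $\mathcal B$ generated by $\tau_1,\dots,\tau_{j-1},u$ is finite. The element $\zeta$ is a unit and $\tau_j=u^{-1}\zeta^\kappa$, so $\mathcal A$ is generated over $\mathcal B$ by $\zeta^{\pm1}$.

Substitute $u^{-1}\zeta^\kappa$ for $\tau_j$ in the given relation. The result is a Laurent polynomial over $\mathcal B$ which vanishes at $\zeta$. The terms that come from $\rho_m\zeta^m$ have exponents congruent to $m$ modulo $\kappa$. Since $m<\nu<\kappa$, the coefficient of $\zeta^\nu$ in this polynomial is $1$.

It follows that modulo any prime ideal $\mathfrak p$ of $\mathcal A$, the element $\zeta$ is algebraic over the image of $\mathcal B$, which is a finite field. So $\mathcal A/\mathfrak p$ is a finite field. Hence $\mathcal A$ is a finitely generated $\F$-algebra in which all primes are maximal, and is therefore finite.
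\end{proof}

\begin{lemma}\label{essential}
For $0\leq j\leq n$, the outer set of every $(j+1)$-island is $j$-essential.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is clear. Let $j\geq1$, and let $(Z,Z',Z'')$ be a $(j+1)$-island of period $p$.

\medskip\noindent{\em Step 1: a relation that holds in all covers.}
Since $X$ is compact, there are compact subpolyhedra $P,Q$ with
$$\overline Z\subset P\subset Z'\subset Q\subset Z''.$$
For every $m\geq0$ we have $f^{pm}(P)\subset Z'\subset Q$. Let $\tilde P,\tilde Q$ be the covers given by the trivial subgroup of $\Z^j$. Their cellular chain complexes are finitely generated free $R$-modules. Choose a homotopy from $f^{pm}:P\to Q$ to a cellular map, and lift it to a homotopy starting at $\tilde f^{pm}$. The lift is $\Z^j$-equivariant, and its end induces a chain map
$$\phi_m\in\mathrm{Hom}_R\bigl(C_*(\tilde P),C_*(\tilde Q)\bigr).$$
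This module is Noetherian. So there are $\nu\geq1$ and $\rho_m\in R$ with $\phi_\nu=\sum_{m<\nu}\rho_m\phi_m$.

Now let $\Gamma\subset\Z^j$ be any subgroup. We regard $H_*(Z''[\Gamma])$ as an $R[\zeta]$-module, with $\zeta$ acting as $(\tilde f^p)_*$. Tensoring the relation between the $\phi_m$ with $\F[\Z^j/\Gamma]$, we obtain
\begin{equation}\label{relation}
\zeta^\nu y=\sum_{m<\nu}\rho_m\zeta^my\qquad\text{for all $y$ in the image of }H_*(P[\Gamma]).
\end{equation}
Note that $\nu$ does not depend on $\Gamma$.

\medskip\noindent{\em Step 2: a slowly moving class.}
By Lemma \ref{islands}, there is a $j$-island of period $k=p\kappa$, with $\kappa>\nu$, whose outer set $U$ lies in $Z$. By the induction hypothesis there are a subgroup $\Lambda\subset\Z^{j-1}$ of finite index and a class $z\in H_{j-1}(U[\Lambda])$ with $\xi_*z\neq0$.

Put $\Gamma=\Lambda\times\{0\}\subset\Z^j$, so that $\R^j/\Gamma=(\R^{j-1}/\Lambda)\times\R$. With $w$ as in Lemma \ref{coords}, the set
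$$W=\{(x,\xi)\in U[\Gamma]:\xi_j=w(x)\}$$
is a copy of $U[\Lambda]$. We regard $z$ as a class in $H_{j-1}(W)$. Its image in $H_{j-1}(\R^j/\Gamma)$ is nonzero.

By \eqref{turn}, the map $\tau_j^{-1}\tilde f^k$ sends $W$ into itself. Moreover, $W$ is contained in the compact subset of $P[\Gamma]$ defined by $\frac34\leq\xi_j\leq1$, and hence in a finite subcomplex of $P[\Gamma]$. The homology of this subcomplex is a finite set. Therefore the classes
$$(\tau_j^{-1}\zeta^\kappa)^mz\in H_{j-1}(Z''[\Gamma]),\qquad m\geq0,$$
take only finitely many values. One of them, say $y$, is fixed by a positive power of $\tau_j^{-1}\zeta^\kappa$. This class satisfies \eqref{relation}, and $\xi_*y=\xi_*z\neq0$.

Since $\Lambda$ has finite index, $\tau_1,\dots,\tau_{j-1}$ act with finite order. We may thus apply Lemma \ref{algebra} to $R[\zeta]/\mathrm{Ann}(y)$, and obtain $q\geq1$ with $(\tau_j^q-1)y=0$.

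\medskip\noindent{\em Step 3: closing up.}
Let $\Gamma'=\Lambda\times q\Z$, a subgroup of finite index in $\Z^j$. The cover $Z''[\Gamma]\to Z''[\Gamma']$ is infinite cyclic with generator $\tau_j^q$, so there is an exact sequence
$$H_j(Z''[\Gamma'])\xrightarrow{\ \partial\ }H_{j-1}(Z''[\Gamma])\xrightarrow{\ \tau_j^q-1\ }H_{j-1}(Z''[\Gamma]).$$
Choose $y'$ with $\partial y'=y$. The map $\xi$ sends this sequence to the corresponding one for $\R^j/\Gamma\to\R^j/\Gamma'$. Hence $\partial\xi_*y'=\xi_*y\neq0$, and so $\xi_*y'\neq0$.
\end{proof}

\begin{theorem}\label{lower}
If $\Dim_n$ is satisfiable on a compact polyhedron $X$, then $\dim X>n$.
\end{theorem}
\begin{proof}
Suppose that $\dim X\leq n$, and fix a finite triangulation $\mathcal K$ of $X$. We claim that every $n$-essential open set $U$ contains an $n$-simplex of $\mathcal K$.

Some finite cover $U[\Gamma]$ has a nonzero class in degree $n$. So there is a subcomplex $Q\subset U$ of a subdivision of $\mathcal K$ such that $Q[\Gamma]$ carries a nonzero simplicial $n$-cycle $c$. Let $\sigma$ be an $n$-simplex of $Q$ lying under a simplex of $c$, and let $\Sigma$ be the $n$-simplex of $\mathcal K$ containing $\sigma$.

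Suppose that $\sigma'\subset\Sigma$ is another $n$-simplex of the subdivision, sharing an $(n-1)$-face with $\sigma$. As $\dim X\leq n$, no third $n$-simplex contains this face. Since $\partial c=0$, the simplex $\sigma'$ must also lie under a simplex of $c$. Any two $n$-simplices in the subdivision of $\Sigma$ are joined by a chain of such adjacencies. Hence $\Sigma\subset Q\subset U$, which proves the claim.

By Lemma \ref{islands} there are $(n+1)$-islands with infinitely many different periods. Their outer sets are pairwise disjoint by {\bf(isl2)} and $n$-essential by Lemma \ref{essential}. This contradicts the finiteness of $\mathcal K$.
\end{proof}

\section{Twist maps}

To satisfy $\Dim_n$ we need islands of unbounded period, whose limit points complete only finitely many turns. We get them from rotations that slow down near a circle with a fixed point. A {\em cube} is a product of one or more nondegenerate compact intervals.

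\begin{lemma}\label{twist}
Let $E$ be a cube. There are $C^\infty$ diffeomorphisms
$$h(\theta,s)=(\theta+\delta(\theta,s),s)$$
of $\T\times E$, arbitrarily close to the identity in the $C^\infty$ topology, with $0\leq\delta<\frac14$ and $\delta=0$ near $\T\times\partial E$, which have the following properties. Put
$$A=\{(\theta,s):\theta\in[\tfrac34,1),\ \theta+\delta(\theta,s)\geq1\}.$$
There are a point $y_\infty=(\theta_\infty,s_\infty)$ with $s_\infty\in E^\circ$ and, for $k$ in an infinite set of integers $\geq3$, cubes $J_k\subset E^\circ$ and $D_k\subset\T\times J_k$ such that:
\begin{description}
\item[(tw1)] the $J_k$ are pairwise disjoint, omit $s_\infty$ and converge to $s_\infty$, and the $D_k$ converge to $y_\infty$;
\item[(tw2)] $h^k$ is the identity on $\T\times J_k$; the sets $h^t(D_k)$, $0\leq t<k$, are pairwise disjoint; $D_k\subset A$, and $h^t(D_k)\cap A=\emptyset$ for $0<t<k$;
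\item[(tw3)] every orbit in $\T\times\{s_\infty\}$ visits $\overline A$ at most twice, and $h^t(y_\infty)\notin\overline A$ for $t\geq1$;
\item[(tw4)] for a dense set of $s$, $h$ preserves a probability measure whose support is $\T\times\{s\}$.
\end{description}
\end{lemma}
\begin{proof}
After an affine change of coordinates, $E^\circ$ contains the closed unit ball. Put $s_\infty=0$. Choose smooth functions $\beta,\beta_m:E\to[0,1]$, $m\geq0$, as follows. The function $\beta$ is $1$ near $0$ and vanishes outside the unit ball. The function $\beta_m$ is positive exactly where $2^{-m-1}<|s|<2^{-m}$, and equals $1$ on some cube.

Given $0<\varepsilon<\frac18$, choose $\gamma_m\in(0,1)$ such that $\|\gamma_m\beta_m\|_{C^m}\leq2^{-m}$ and the numbers
$$k_m=\int_0^1\frac{d\theta}{\varepsilon(\cos^2\pi\theta+\gamma_m)}=\frac1{\varepsilon\sqrt{\gamma_m(1+\gamma_m)}}$$
form an increasing sequence of integers. Let $\gamma=\sum_m\gamma_m\beta_m$, and let $h$ be the time-one map of the flow
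$$\dot\theta=\varepsilon\beta(s)\bigl(\cos^2\pi\theta+\gamma(s)\bigr),\qquad\dot s=0.$$
The function $\gamma$ is smooth, and each of its derivatives is bounded independently of $\varepsilon$. So $h$ tends to the identity as $\varepsilon\to0$, and $0\leq\delta\leq2\varepsilon$. The set $A$ consists of the points that the flow brings to $\theta=0$ at a time in $(0,1]$, and every point of $\overline A$ is brought there at a time in $[0,1]$.

For $k=k_m$ with $m$ large, let $J_k$ be a cube on which $\beta=\beta_m=1$. On $\T\times J_k$ the flow is independent of $s$ and has period $k$. Let $D_k$ consist of the points of $\T\times J_k$ which reach $\theta=0$ at a time in $[\frac12-\frac1k,\frac12+\frac1k]$. Let $y_\infty$ be the point of $\T\times\{0\}$ which reaches $\theta=0$ at time $\frac12$. Then {\bf(tw1)} and {\bf(tw2)} hold.

On $\T\times\{0\}$ the point $\theta=\frac12$ is fixed, and every other trajectory passes through $\theta=0$ only once. This gives {\bf(tw3)}. For a dense set of $s$, the vector field on $\T\times\{s\}$ is either identically zero or nowhere zero, which gives {\bf(tw4)}.
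\end{proof}

\section{Nested twist maps and the main theorem}

Let $X$ be a compact polyhedron of dimension $d>n$. It has an open subset homeomorphic to $\R^d$, which we fix as a chart. If $X$ is a smooth manifold, we take a smooth chart.

\begin{definition}[blocks]
In the chart choose a smooth copy of $\T\times E_0$, with $E_0$ a cube of dimension $d-1$. Apply Lemma \ref{twist} to it, obtaining a map $h_0$, a set $A_0$ and cubes $D_k$. Extend $h_0$ to $X$ by the identity. Since $d\geq n+1$, we can embed in each $D_k$ a smooth copy of $\T^n\times E$, with $E$ a cube of dimension $d-n$. We call this copy an {\em $(n+1)$-block of period $k$}, and write its points as $(\theta_1,\dots,\theta_n,s)$.

In general a $j$-block will have the form $B=\T^{j-1}\times E$, where the torus has coordinates $\theta_1,\dots,\theta_{j-1}$ and $E$ is a cube. For each block we fix a smaller cube $E'\subset E^\circ$.

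Let $B=\T^j\times E$ be a $(j+1)$-block of period $p$, with $j\geq1$. Apply Lemma \ref{twist} to $\T\times E'$, using $\theta_j$ as the circle coordinate, and obtain $h_B$, $\delta_B$, $A_B$ and cubes $D_k$. Extend $\delta_B$ by zero, and regard it as a function on $B$. The sets $\T^{j-1}\times D_k$ are the {\em children} of $B$. They are {\em $j$-blocks of period $pk$}.
\end{definition}

For $1\leq j\leq n$, let $\delta_j$ equal $\delta_B$ on each $(j+1)$-block $B$ and $0$ elsewhere. Define $G$ on the $(n+1)$-blocks by
$$G(\theta_1,\dots,\theta_n,s)=(\theta_1+\delta_1,\dots,\theta_n+\delta_n,s),$$
and let $G$ be the identity elsewhere.

There are countably many blocks, and each $\delta_B$ is chosen after $B$ and may be as small as we wish. We can therefore arrange that each $\delta_j$ is smooth on every $(n+1)$-block, and that on the $(n+1)$-block of period $k$ the $C^k$ norm of $G-\mathrm{id}$ in the chart is at most $2^{-k}/d$. Then $G-\mathrm{id}$ is smooth and compactly supported in the chart, and its derivative has norm less than $1$. So $G$ is a diffeomorphism of the chart. Put
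$$f=h_0\circ G.$$
Define the valuation of the clocks by
$$V(a_{n+1})=A_0,\qquad V(a_j)=\bigcup_{B\text{ a $(j+1)$-block}}\T^{j-1}\times A_B\quad(j\leq n).$$
For a block $B$ of period $p$, call $O(B)=\bigcup_{t<p}f^t(B)$ the {\em cycle} of $B$.

\begin{lemma}\label{blocks}
Let $B=\T^{j-1}\times E$ be a $j$-block of period $p$.
\begin{description}
\item[(blk1)] The sets $f^t(B)$, $0\leq t<p$, are pairwise disjoint. The map $f^p$ sends $B$ onto itself; it adds $\delta_i$ to $\theta_i$ for $i<j$ and fixes the coordinate in $E$.
\item[(blk2)] Some neighborhood of $O(B)$ meets the cycle of no other $j$-block.
\item[(blk3)] $B\subset V(a_j)$, and $f^t(B)\cap V(a_j)=\emptyset$ for $0<t<p$.
\end{description}
Moreover:
\begin{description}
\item[(blk4)] If $x$ is a limit of points in cycles of $j$-blocks but lies in no such cycle, then the orbit of $x$ visits $\overline{V(a_j)}$ only finitely often.
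\end{description}
\end{lemma}
\begin{proof}
We use downward induction on $j$. For $j=n+1$, note that $G$ preserves each $(n+1)$-block and is the identity outside these blocks. The claims then follow from {\bf(tw1)}--{\bf(tw3)} for $h_0$.

Let $j\leq n$, and let $\hat B=\T^{j-1}\times(\T\times\hat E)$ be a $(j+1)$-block of period $\hat p$. By {\bf(blk1)} for $\hat B$, the map $f^{\hat p}$ acts on the factor $\T\times\hat E$ as $h_{\hat B}$. It changes the first $j-1$ coordinates only at points of the children of $\hat B$. Thus
$$f^{\hat pt}(\T^{j-1}\times D_k)=\T^{j-1}\times h_{\hat B}^t(D_k).$$
At times not divisible by $\hat p$, the image of $\hat B$ meets no $(j+1)$-block. So {\bf(blk1)}--{\bf(blk3)} for the children follow from {\bf(tw1)}, {\bf(tw2)} and the induction hypothesis.

Let $x$ be as in {\bf(blk4)}. If $x$ lies in no cycle of a $(j+1)$-block, we apply the induction hypothesis, noting that $V(a_j)\subset V(a_{j+1})$. Otherwise, after replacing $x$ by an iterate, we have $x\in\hat B$ for some $(j+1)$-block $\hat B$. By {\bf(blk2)} for $\hat B$ and {\bf(tw1)}, $x$ lies in $\T^j\times\{s_\infty\}$, where $s_\infty$ is the point associated with $h_{\hat B}$. Again by {\bf(blk2)},
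$$O(\hat B)\cap\overline{V(a_j)}=\T^{j-1}\times\overline{A_{\hat B}}.$$
By {\bf(tw3)}, the orbit of $x$ visits this set at most twice.
\end{proof}

We now complete the valuation. Extend the coordinates $\theta_j$ from each $(n+1)$-block to its cycle by putting $\theta_j(h_0^t(x))=\theta_j(x)$. On these cycles, let $u_j$ hold where $\theta_j\in[0,\frac12)$, and let $v_j$ hold where $\theta_j\in[-\frac14,\frac14)$. Elsewhere both are false.

For each $j$-block $B=\T^{j-1}\times E$ of period $p$, choose a continuous function $\eta:E\to[0,p+1]$ which is $0$ on $E'$ and $p+1$ on $\partial E$. Put
$$B_m=\T^{j-1}\times\{s\in E:|\eta(s)-m|<1\},\qquad0\leq m<p,$$
and $B_{-1}=\emptyset$. These sets are open in $X$, and $f^p(B_m)=B_m$. They meet only when their indices differ by at most one, and $\overline{B_m}\subset B_{m-1}\cup B_m\cup B_{m+1}$ for $m\leq p-2$. Define
$$V(e_{j,i})=\bigcup_{B\text{ a $j$-block}}\ \ \bigcup_{m\equiv i\bmod3}f^m(B_m).$$

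\begin{lemma}\label{model}
The formula $\Dim_n$ holds at some point of $\langle X,f,V\rangle$.
\end{lemma}
\begin{proof}
The set $V(r_{j,i})$ is the union of the open sets $f^t(B_m)$, where $B$ is a $j$-block of period $p$, $m\equiv i\bmod3$ and $0\leq t<p$. On such a set $a_j$ and $e_{j,i}$ have constant truth values: $a_j$ holds when $t=0$, and $e_{j,i}$ holds when $t=m$. The map $f$ increases $t$ by one modulo $p$. This gives {\bf(clk1)}.

A point satisfying $r_{j,i}\wedge r_{j,i+1}$ lies in some $f^t(B_m\cap B_{m+1})$ with $m\equiv i$ and $1\leq m+1<p$. This gives {\bf(clk2)}. The formula $e_{j,i}\wedge\nx a_j$ holds only on the sets $f^{p-1}(B_{p-1})$ with $p-1\equiv i$, which gives {\bf(clk3)}. The set $V(b_j)$ is the union of the sets $B_0$, which gives {\bf(clk5)}. It also gives {\bf(nest)}, since $\eta=0$ on $E'$.

For {\bf(clk4)}, let $x\models\Diamond(e_{j,i}\wedge\nx\neg a_j)\wedge\hf\ev\Diamond a_j$. By {\bf(blk4)}, $x$ lies in the cycle of a $j$-block $B$. By {\bf(blk2)}, $x\in f^m(\overline{B_m})$ for some $m\leq p-2$. Hence $x\models r_j$.

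The set $V(r_{n+1})$ lies in the interior of the cycles of the $(n+1)$-blocks. There $\theta_j$ is continuous, $c_{j,i}$ holds exactly where $\theta_j\in[\frac i4,\frac{i+1}4)$, and $f$ adds $\delta_j\in[0,\frac14)$ to $\theta_j$. This gives {\bf(crd1)}--{\bf(crd3)}. Thus $\chi_n$ holds everywhere.

Finally, we show by induction on $j$ that each $j$-block contains a point satisfying $\lambda_j$. For $j=1$, take any point of $B_0$. Let $B$ be a $(j+1)$-block, and choose a point satisfying $\lambda_j$ in each of its children. By {\bf(tw1)}, these points accumulate at some $x\in\T^{j-1}\times\{y_\infty\}\subset B_0$. Then $x\models b_{j+1}\wedge\Diamond\lambda_j$. By {\bf(tw3)} and {\bf(blk2)}, no later point of the orbit of $x$ lies in $\overline{V(a_j)}$. So $x\models\lambda_{j+1}$. In the same way, the point $y_\infty$ associated with $h_0$ satisfies $\mu_{n+1}$.
\end{proof}

\begin{lemma}\label{measure}
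The map $f$ preserves a Borel probability measure of full support.
\end{lemma}
\begin{proof}
Call a point {\em good} if it lies in the support of an invariant probability measure. The good points form an invariant set containing all periodic points. We show by induction on $j$ that they are dense in every $j$-block. In a $1$-block every point is periodic.

Let $B=\T^j\times E$ be a $(j+1)$-block of period $p$, and consider a point of $B$ with coordinate $s\in E$. If $s\notin E'$, the point is periodic. If $s$ lies in some $J_k$, then the point is either periodic or in the cycle of a child, where the induction hypothesis applies. For all other $s$, the map $f^p$ preserves the $\theta_j$-circle through the point and acts on it as $h_B$. By {\bf(tw4)}, good points are dense in $B$.

The same argument applied to $h_0$ shows that they are dense in $X$. A countable convex combination of invariant measures now has full support.
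\end{proof}

\begin{theorem}\label{main}
Let $n\geq1$ and let $X$ be a compact polyhedron. Then $\Dim_n$ is satisfiable on $X$ if and only if $\dim X>n$.

If $\dim X>n$, the function of the model can be chosen to be a homeomorphism which preserves a probability measure of full support and, if $X$ is a smooth manifold, is a $C^\infty$ diffeomorphism.
\end{theorem}
\begin{proof}
Combine Theorem \ref{lower} with Lemmas \ref{model} and \ref{measure}.
\end{proof}

\begin{corollary}\label{cubes}
If $X$ and $Y$ are compact polyhedra and $\DTL^\forall(X)=\DTL^\forall(Y)$, then $\dim X=\dim Y$. In particular, the logics of the spheres $S^n$ are pairwise distinct, and
$$\DTL^\forall([0,1])\supsetneq\DTL^\forall([0,1]^2)\supsetneq\DTL^\forall([0,1]^3)\supsetneq\cdots$$
The same holds if models are restricted to homeomorphisms, or to homeomorphisms that preserve a probability measure of full support.
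\end{corollary}
\begin{proof}
Theorem \ref{main} separates all positive dimensions, and $\Diamond q\wedge\Diamond\neg q$ is satisfiable on $X$ exactly when $\dim X>0$. For the inclusions, let $f$ be a map of $[0,1]^n$. The projection $[0,1]^{n+1}\to[0,1]^n$ is continuous, open and onto, and it carries $f\times\mathrm{id}$ to $f$. Pulling back a valuation along it preserves the truth of all formulas. This is \cite[Theorem 2]{fd}, with surjectivity accounting for $\forall$.
\end{proof}

Without the universal modality, Theorem \ref{main} reads as follows: $\dim X\leq n$ if and only if $\neg\mu_{n+1}$ holds everywhere in each model on $X$ in which $\chi_n$ holds everywhere.

Our proof uses both compactness and the operator $\hf$. We do not know whether the $\hf$-free formulas of $\DTL^\forall$ separate all the cubes.

\section{Differentiable maps of $\R^n$}

For continuous maps, the $\hf$-free and $\forall$-free logic of $\R^n$ is the same for all $n\geq2$ \cite{fd}. We finish with an elementary argument showing that this fails for $C^1$ maps. Define
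$$\psi_0=\top,\qquad\psi_{m+1}=\Box\nx\bigl(\nx^mq_m\wedge\Diamond\nx^m\neg q_m\wedge\psi_m\bigr).$$

\begin{theorem}
The formula $\psi_{n+1}$ is satisfiable with a linear map of $\R^{n+1}$, but not with any $C^1$ map of $\R^n$.
\end{theorem}
\begin{proof}
On $\R^{n+1}$ take $f(x_0,\dots,x_n)=(x_1,\dots,x_n,0)$ and $V(q_m)=f^{m+1}(\R^{n+1})$. For $m\leq n$, the set $V(\nx^mq_m)$ is a proper linear subspace containing the image of $f$. By induction, $\psi_{n+1}$ holds everywhere.

Now let $f$ be a $C^1$ map of $\R^n$. We show by induction that if $x\models\psi_m$, then $Df^m$ has rank at most $n-m$ near $x$. For $m=n+1$ this is impossible.

The case $m=0$ is trivial. Let $x\models\psi_{m+1}$, and let $U$ be an open neighborhood of $x$ on which the formula under the initial $\Box$ holds. Suppose that $Df^{m+1}$ has rank at least $n-m$ at some $y\in U$. Since $f(y)\models\psi_m$, the induction hypothesis and lower semicontinuity of rank show that $Df^m$ has constant rank $n-m$ near $f(y)$. So $f^m$ maps a neighborhood of $f(y)$ into a submanifold $M$ of dimension $n-m$, and $f^{m+1}$ is a submersion into $M$ at $y$. Hence $f^{m+1}(U)$, which lies in $V(q_m)$, contains a neighborhood of $f^{m+1}(y)$ in $M$. It follows that $f(y)\models\Box\nx^mq_m$, contrary to the choice of $U$.
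\end{proof}

In particular, the continuous maps in the completeness theorem of \cite{fd} cannot be replaced by $C^1$ maps, in the plane or in any other fixed dimension.

\appendix
\section{Notions from topology and algebra}

The facts below are standard; see \cite{hatcher} for the topology and \cite{am} for the algebra.

A {\em compact polyhedron} is a space homeomorphic to a finite simplicial complex. Every compact smooth manifold, with or without boundary, is one. A compact polyhedron is locally connected and has finitely many components. If a compact subset $C$ lies in an open subset $U$, then some subcomplex of a subdivision lies between $C$ and $U$.

Every map between finite complexes is homotopic to a cellular map. If $\tilde Q\to Q$ is a $\Z^j$-cover of a finite complex, then its cellular chain complex is a finitely generated free module over $R=\F[\Z^j]$, and for $\Gamma\subset\Z^j$,
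$$C_*(\tilde Q/\Gamma)=C_*(\tilde Q)\otimes_R\F[\Z^j/\Gamma].$$

If $\tilde Y\to Y$ is an infinite cyclic cover with generator $\tau$, the singular chain complexes form an exact sequence
$$0\to C_*(\tilde Y)\xrightarrow{\ \tau-1\ }C_*(\tilde Y)\to C_*(Y)\to0.$$
It is natural with respect to equivariant maps, and its homology sequence is the one used in Lemma \ref{essential}; see \cite{milnor}. Neither space needs to be connected.

Finitely generated modules over $R$ are Noetherian. A finitely generated commutative algebra over a field in which every prime ideal is maximal has finite dimension over that field.

\end{document}
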